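\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\rH}{\tilde H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Poi}{Poi}
\newcommand{\tv}[2]{\|#1-#2\|_{\mathrm{TV}}}

\title{Betti Numbers of Sparse Gaussian Excursions:\\ A Short Proof via Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
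Thoppe and Krishnan showed that the Betti numbers of high excursions of a Gaussian field on $\Z^d$ pass through a vanishing, a Poisson, and a non-vanishing regime. We give a short proof of their theorem, with the same hypotheses and rates. It rests on one deterministic fact: the difference between a Betti number and a count of cross-polytopes has increments dominated by those of an increasing count of much rarer local patterns. This bounds the size of the difference and, by positive association, also its variance. As a by-product, the central limit theorem extends to the whole non-vanishing regime, and the variance has the asymptotics that Thoppe and Krishnan conjectured.
\end{abstract}

\section{Introduction}\label{sec:intro}

The set on which a random field exceeds a high level consists mostly of small, scattered pieces. Its Betti numbers count these pieces and the holes in them. For Gaussian fields on a lattice, Thoppe and Krishnan \cite{TK} found the limiting behaviour of every Betti number when the level and the observation window grow together. The aim of this paper is a much simpler proof of their result.

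Later work on the topology of Gaussian excursions has largely concerned smooth fields. At a fixed level, central limit theorems (CLTs) for component counts are proved in \cite{BMM} by martingale methods and in \cite{McA} by quasi-association. At growing levels, \cite{BH} gives a Poisson approximation for local maxima. These results do not cover the present model, and the only earlier proof of the theorem that we know is the original one. That proof follows Kahle and Meckes \cite{Kah11,KM} in comparing a Betti number with the number of smallest cycles, and Holst and Janson \cite{HJ} in using the Stein--Chen method. We keep this plan, but carry out the comparison and the Gaussian estimates differently.

The model is as follows. Let $\{X_t\}_{t\in\Z^d}$ be a centred Gaussian field with
\[
\Cov[X_t,X_{t'}]=\rho_{\|t-t'\|_1}.
\]
As in \cite{TK} (see Remark $\mathcal R_2$ there), $\rho_q\ge0$ for all $q$ is a standing hypothesis. Write $\Gamma_n=\{-n,\dots,n\}^d$.

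\begin{definition}
For a finite $V\subset\Z^d$, the \v Cech complex $\cK(V)$ has as its faces the non-empty $\sigma\subset V$ for which the cubes $t+[-\frac12,\frac12]^d$, $t\in\sigma$, have a common point. We write $\beta_{n,k}(u)$ for the $k$-th Betti number of $\cK(\{t\in\Gamma_n:X_t\ge u\})$, with coefficients in $\Z$ or in a field.
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|c}
\hline
Id & Assumption & Type\\
\hline
$A_0$ & $\rho_0=1$ & Local\\
$A_1$ & $\rho_1<1$ & Local\\
$A_2$ & if $k=0$: $\sup_{q\ge2}\rho_q\le\rho_1$ & Boundedness\\
 & if $k\ge1$: $\sup_{q\ge4}\rho_q\le\rho_3<\rho_2<\rho_1$ & \\
$A_3$ & if $k\ge1$: $1+(2k+1)\rho_2>2(k+1)\rho_1$ & Local\\
$A_4$ & $\rho_q\log q\to0$ & Decay rate\\
$A_5$ & $\sum_{q\ge1}q^{d-1}\rho_q<\infty$ & Decay rate\\
\hline
\end{tabular}
\caption{The assumptions of \cite{TK} on the non-negative sequence $\{\rho_q\}$.}\label{tab:A}
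\end{table}

The assumptions are collected in Table~\ref{tab:A}. Put $\tau_0=(2\pi)^{-1/2}$ and $a_0=b_0=\frac12$. For $1\le k<d$, put
\begin{equation}\label{eq:tau}
\tau_k=\frac{\binom d{k+1}}{(2\pi)^{k+1}}\,\frac{[1+(2k+1)\rho_2]^{2k+3/2}}{[1-\rho_2]^{k+1/2}},\qquad
a_k=\frac{k+1}{1+(2k+1)\rho_2},\qquad b_k=k+1;
\end{equation}
see Remark~\ref{rem:tau} about the exponent $2k+3/2$. Given levels $u_n\to\infty$, define
\[
\lambda_n=\tau_k(2n+1)^d\,u_n^{-2b_k}e^{-a_ku_n^2}.
\]
The first result identifies $\lambda_n$ as the asymptotic mean.

\begin{theorem}[Mean]\label{thm:mean}
Let $0\le k<d$ and $u_n\to\infty$, and assume $A_0$--$A_3$. Then
\[
\E[\beta_{n,k}(u_n)]=\lambda_n\left[1+O(u_n^{-2}+n^{-1})\right].
\]
\end{theorem}

To describe the phase transition, let $\ell_n=\log[\tau_k(2n+1)^d]$ and define $\nu_n$, for large $n$, by
\begin{equation}\label{eq:nu}
a_ku_n^2=\ell_n-b_k\log(\ell_n/a_k)+\nu_n,
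\qquad\text{so that}\qquad
\lambda_n=e^{-\nu_n}\left[\frac{\ell_n}{a_ku_n^2}\right]^{b_k}.
\end{equation}
For fixed $n$, $\lambda_n$ decreases in $\nu_n$, and for constant $\nu_n=\nu$ it tends to $e^{-\nu}$. Hence $\nu_n\to\nu\in[-\infty,\infty]$ if and only if $\lambda_n\to e^{-\nu}$.

\begin{theorem}[Distribution]\label{thm:main}
Let $0\le k<d$ and $u_n\to\infty$, and assume $A_0$--$A_3$.
\begin{enumerate}
\item Vanishing regime. If $\nu_n\to\infty$, then
\[
\Pr\{\beta_{n,k}(u_n)\ne0\}=O\left(e^{-\nu_n}\left[\frac{\log n}{\log n+\nu_n}\right]^{b_k}\right).
\]
\item Poisson regime. If $\lambda_n\to\lambda\in(0,\infty)$ and $A_4$ holds, then $\beta_{n,k}(u_n)\Rightarrow\Poi(\lambda)$, and
\[
\tv{\beta_{n,k}(u_n)}{\Poi(\lambda)}=O\left(\frac{\log n}{n}\sum_{q=1}^{2dn}\rho_q+\frac{\log\log n}{\log n}+|e^{-\nu_n}-\lambda|\right).
\]
\item Non-vanishing regime. If $\nu_n\to-\infty$ and $A_5$ holds, then
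\begin{equation}\label{eq:var}
\Var[\beta_{n,k}(u_n)]=\lambda_n\left[1+O(u_n^{-2}+n^{-1})\right].
\end{equation}
In particular, $\Var[\beta_{n,k}(u_n)]/\lambda_n^2\to0$, $\Pr\{\beta_{n,k}(u_n)=0\}\to0$, and $(\beta_{n,k}(u_n)-\E[\beta_{n,k}(u_n)])/\lambda_n\to0$ in probability. Moreover,
\begin{equation}\label{eq:clt}
\frac{\beta_{n,k}(u_n)-\E[\beta_{n,k}(u_n)]}{\sqrt{\lambda_n}}\Rightarrow\mathcal N(0,1).
\end{equation}
\end{enumerate}
\end{theorem}

A few remarks relate these statements and their proofs to earlier work.

\begin{enumerate}[label=$\mathcal R_{\arabic*}$]
\item These are Theorems 1.3 and 1.4 of \cite{TK}, with a stronger third part. There, \eqref{eq:clt} requires $\nu_n\ge-C\log(2n+1)^d$ with $C$ below an explicit constant. Removing this restriction is left open, and $\Var[\beta_{n,k}(u_n)]\sim\lambda_n$ is conjectured (Remarks $\mathcal R_{13}$ and $\mathcal R_{12}$ there).

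\item\label{rem:tau} In \cite[(1.2)]{TK}, the exponent $2k+3/2$ of \eqref{eq:tau} is printed as $2k+1/2$. This is a misprint. The determinant and product evaluated in the proof of Lemma 5.5 there give $2k+3/2$, as does \eqref{eq:orthant} below.

\item The main simplification is Proposition~\ref{prop:dom}, which dominates the \emph{increments} of the approximation error by those of a single increasing count. Turning such a domination into a covariance bound is a device of Newman \cite{New80,New84}, whose work also underlies \cite{McA}. With it, the error patterns need only be exponentially rarer than the smallest cycles. We therefore need no sharp exponents for them, no structure theory for distorted cross-polytopes, no Slepian comparisons, and no explicit inverses of block matrices.

\item The topological input is Lemma~\ref{lem:sep}, whose statement is \cite[Theorem 4.4]{TK}. We prove it afresh, and a parity count replaces the long case analysis. Beyond basic homology and probability, we quote only the two classical results in Section~\ref{sec:prob}. Versions of both are also used in \cite{TK}.
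\end{enumerate}

\emph{Structure of the Paper}: Section~\ref{sec:bg} recalls the standard tools. Section~\ref{sec:outline} states three intermediate results and deduces both theorems from them. The deterministic one is proved in Section~\ref{sec:top}, and the two Gaussian estimates in Section~\ref{sec:gauss}. Section~\ref{sec:disc} contains closing comments.

\section{Background}\label{sec:bg}

\subsection{Topological Background}

Call two lattice points \emph{adjacent} if their $\|\cdot\|_\infty$-distance is $1$; connectedness always refers to this relation. Axis-parallel cubes meet if and only if their projections on each axis do. So the faces of $\cK(V)$ are exactly the non-empty sets of pairwise adjacent points of $V$.

Betti numbers over $\Z$ and over $\mathbb Q$ agree, so we work over a field. For $j\ge0$, let $\rH_j(V)$ be the reduced homology of $\cK(V)$, with $\rH_j(\emptyset)=0$. We use three textbook facts \cite{Hat}.

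First, if some point of $V$ is adjacent to all the others, then $\cK(V)$ is a cone and every $\rH_j(V)$ vanishes. Second, adding one face to a complex changes each Betti number by at most one; see \cite{YSA} for its use with random complexes. Third, for $x\in V$, let $N(x)$ consist of $x$ and the points of $V$ adjacent to it. Then $\cK(V)$ is the union of $\cK(V\setminus\{x\})$ and the cone $\cK(N(x))$, so the Mayer--Vietoris sequence gives an exact sequence
\begin{equation}\label{eq:MV}
\rH_j(V\setminus\{x\})\longrightarrow\rH_j(V)\longrightarrow\rH_{j-1}(N(x)\setminus\{x\}),\qquad j\ge1.
\end{equation}

\subsection{Probabilistic Background}\label{sec:prob}

Throughout, `increasing' is meant in the weak sense. A random vector $Y$ is \emph{associated} if $\Cov[f(Y),g(Y)]\ge0$ for all bounded measurable $f,g$ that are increasing in each coordinate. Clearly, increasing functions of an associated vector are again associated.

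\begin{theorem}[Pitt \cite{Pitt}]\label{thm:pitt}
A Gaussian vector with non-negative covariances is associated.
\end{theorem}

\begin{theorem}[Stein--Chen bound {\cite[Corollary 2.C.4 and Theorem 2.G]{BHJ}}]\label{thm:SC}
Let $U=\sum_iI_i$ be a finite sum of associated indicators, with mean $\mu>0$. Then
\[
\tv{U}{\Poi(\mu)}\le\frac{1-e^{-\mu}}{\mu}\Big(\sum_i(\E I_i)^2+\sum_{i\ne j}\Cov[I_i,I_j]\Big).
\]
\end{theorem}

Here $\tv{Y}{Z}=\sup_E|\Pr\{Y\in E\}-\Pr\{Z\in E\}|$. This is at most $\Pr\{Y\ne Z\}$ under any coupling. In particular, $\tv{\Poi(\mu)}{\Poi(\lambda)}\le|\mu-\lambda|$.

\section{Proof of Key Results}\label{sec:outline}

From now on, $k$ is fixed, $A_0$--$A_3$ hold, and $u=u_n\to\infty$. Estimates are asserted for all large $n$. The constants $C,c>0$ may change from line to line. They depend only on $d$, $k$ and $\{\rho_q\}$, and in the Poisson regime also on $\lambda$. Let $m=2b_k$, so that $m=1$ if $k=0$ and $m=2k+2$ otherwise. Let $e_1,\dots,e_d$ be the standard basis.

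\begin{definition}
A finite subset of $\Z^d$ is
\begin{itemize}[itemsep=0pt]
\item \emph{separated} if its pairwise $\|\cdot\|_1$-distances are all at least $2$;
\item \emph{equilateral} if it has exactly $m$ points and these distances all equal $2$;
\item \emph{heavy} if it contains a separated set of $m$ points but is not itself equilateral.
\end{itemize}
For $k\ge1$, a \emph{cross} is a set $\{t\pm e_i:i\in\Omega\}$ with $t\in\Z^d$, $\Omega\subset\{1,\dots,d\}$ and $|\Omega|=k+1$. For $k=0$, a cross is a single point.
\end{definition}

Crosses are connected and equilateral. Up to translation there are $\theta$ of them, where $\theta=\binom d{k+1}$ if $k\ge1$ and $\theta=1$ if $k=0$. Distinct points whose coordinate sums have the same parity are separated, and a set of more than $m$ points is never equilateral. This gives the following.

\begin{fact}\label{fact}
Any $2j-1$ lattice points include $j$ separated ones. The following finite sets are heavy: a set of at least $2m$ points, a superset of a heavy set, and a union of two distinct crosses.
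\end{fact}

Let $\cS$ be the family of crosses, and $\cL$ the family of connected heavy sets with at most $2m$ points. Each family consists of the translates of finitely many sets. For a finite $V\subset\Z^d$, let $\beta(V)$ be the $k$-th Betti number of $\cK(V)$, and put
\[
S(V)=|\{A\in\cS:A\subset V\}|,\qquad L(V)=|\{A\in\cL:A\subset V\}|,\qquad R(V)=\beta(V)-S(V).
\]

\begin{proposition}\label{prop:dom}
There is a constant $\kappa=\kappa(d)$ such that both $\kappa L+R$ and $\kappa L-R$ are increasing with respect to inclusion.
\end{proposition}

When no argument is shown, $\beta,S,L,R$ are evaluated at $V=\{t\in\Gamma_n:X_t\ge u\}$; thus $\beta=\beta_{n,k}(u)$. The functions $\kappa L\pm R$ vanish on the empty set, so they are non-negative. They are also increasing functions of $(X_t)_{t\in\Gamma_n}$, so Theorem~\ref{thm:pitt} gives $\Cov[\kappa L+R,\kappa L-R]\ge0$. In other words,
\begin{equation}\label{eq:key}
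|\beta-S|\le\kappa L\qquad\text{and}\qquad\Var[\beta-S]\le\kappa^2\Var[L].
\end{equation}

It remains to estimate two moments of the local counts $S$ and $L$. Let $I_A$ be the indicator that $X_t\ge u$ for all $t\in A$. Let $p$ be the common value of $\E I_A$ over crosses $A$, and let $\mu=\E S$.

\begin{lemma}\label{lem:mean}
We have
\begin{equation}\label{eq:p}
p=\theta^{-1}\tau_k\,u^{-m}e^{-a_ku^2}\left[1+O(u^{-2})\right],
\end{equation}
and, uniformly over heavy sets $B$,
\begin{equation}\label{eq:heavy}
\E I_B\le Ce^{-cu^2}p.
\end{equation}
Consequently, $\mu=\lambda_n[1+O(u^{-2}+n^{-1})]$ and $\E L=O(\lambda_ne^{-cu^2})$.
\end{lemma}

For $\cF\in\{\cS,\cL\}$, let $T(\cF)$ be the sum of $\Cov[I_A,I_B]$ over ordered pairs of distinct $A,B\in\cF$ contained in $\Gamma_n$. By Theorem~\ref{thm:pitt}, $T(\cF)\ge0$.

\begin{lemma}\label{lem:cov}
Suppose that $A_4$ holds and $\cF=\cS$, or that $A_5$ holds and $\cF\in\{\cS,\cL\}$. Then
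\[
T(\cF)\le C\lambda_n\delta_n,\qquad\text{where}\quad\delta_n=e^{-cu^2}+u^2p\sum_{q=1}^{2dn}q^{d-1}\rho_q.
\]
\end{lemma}

The indicators $I_A$ are associated. So, under either $A_4$ or $A_5$, Theorem~\ref{thm:SC} and the two lemmas yield
\begin{equation}\label{eq:tvS}
\tv{S}{\Poi(\mu)}\le p+T(\cS)/\mu\le p+C\delta_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By \eqref{eq:key}, $|\E\beta-\mu|\le\kappa\,\E L$. Now apply Lemma~\ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.1]
We have $\Pr\{\beta\ne0\}\le\E\beta=O(\lambda_n)$. In \eqref{eq:nu}, $\ell_n\sim d\log n$ and eventually $\nu_n\ge0$, so $a_ku^2\ge c(\log n+\nu_n)$. The formula for $\lambda_n$ there gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.2]
Here $\nu_n$ is bounded, so $a_ku^2=\ell_n+O(\log\log n)$ and $p=O(n^{-d})$. By \eqref{eq:key}, $\beta\ne S$ forces $L\ge1$. Hence
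\[
\tv{\beta}{\Poi(\lambda)}\le\E L+\tv{S}{\Poi(\mu)}+|\mu-\lambda|.
\]
The first term is $O(n^{-c})$ by Lemma~\ref{lem:mean}. The second is $O(n^{-c}+\frac{\log n}n\sum_{q=1}^{2dn}\rho_q)$, by \eqref{eq:tvS} and $q^{d-1}\le(2dn)^{d-1}$. For the third, Lemma~\ref{lem:mean} and \eqref{eq:nu} give $\mu=e^{-\nu_n}+O(\log\log n/\log n)$. This proves the bound. It tends to zero because, by $A_4$,
\[
\frac{\log n}n\sum_{q=1}^{2dn}\rho_q\le\frac{\log n}{\sqrt n}+4d\sup_{q>\sqrt n}\rho_q\log q\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.3]
By $A_5$ and \eqref{eq:p}, $\delta_n=O(e^{-cu^2})$. The two lemmas and \eqref{eq:key} therefore give
\begin{align}
\Var[S]&=(1-p)\mu+T(\cS)=\lambda_n\left[1+O(u^{-2}+n^{-1})\right],\notag\\
\Var[\beta-S]&\le\kappa^2\big(\E L+T(\cL)\big)=O(\lambda_ne^{-cu^2}).\label{eq:varR}
\end{align}
The Cauchy--Schwarz inequality now yields \eqref{eq:var}. Its three consequences follow from $\lambda_n\to\infty$, Theorem~\ref{thm:mean}, and Chebyshev's inequality.

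By \eqref{eq:tvS}, $\tv{S}{\Poi(\mu)}\to0$. Since $\mu\sim\lambda_n\to\infty$, the CLT for Poisson variables shows that $(S-\mu)/\sqrt{\lambda_n}\Rightarrow\mathcal N(0,1)$. By \eqref{eq:varR}, the difference between this variable and $(\beta-\E\beta)/\sqrt{\lambda_n}$ tends to zero in $L^2$. This proves \eqref{eq:clt}.
\end{proof}

\section{Properties of \v Cech Complexes on a Lattice}\label{sec:top}

This section is deterministic. We first show that $R$ vanishes on sets that are not heavy, and then deduce Proposition~\ref{prop:dom}. In the next proof, observation (a) is Kahle's link argument \cite{Kah09}, and (c) is a version of \cite[Lemma 4.6]{TK}.

\begin{lemma}\label{lem:sep}
If $V\subset\Z^d$ is finite, $j\ge0$, and $\rH_j(V)\ne0$, then $V$ contains $2j+2$ separated points.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, take two points in different components. For $j\ge1$, pass to a subset so that $V$ is minimal with $\rH_j(V)\ne0$. By \eqref{eq:MV}, $\rH_{j-1}(N(x)\setminus\{x\})\ne0$ for every $x\in V$. This has three consequences.
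\begin{enumerate}[label=(\alph*)]
\item $|N(x)|\ge2j+1$, by the induction hypothesis.
\item $N(x)\not\subset N(x')$ for distinct $x,x'\in V$, since otherwise $\cK(N(x)\setminus\{x\})$ would be a cone with apex $x'$. With (a), this gives $|N(x)\cup N(x')|\ge2j+2$.
\item If $x$ minimises the $i$-th coordinate over $V$, then $x+e_i\notin V$, since otherwise $N(x)\subset N(x+e_i)$. Likewise, if $x$ maximises it, then $x-e_i\notin V$.
\end{enumerate}
If $V$ is separated, we are done by (b). Otherwise, $V$ contains a pair $z,z+e_i$. Let $x$ minimise and $y$ maximise the $i$-th coordinate over $V$. By (c), $x_i<z_i$ and $y_i>z_i+1$, so $y_i-x_i\ge3$. Thus $N(y)$ is disjoint from $N(x)$, and from $N(x')$ for any other minimiser $x'$.

Suppose that no point of $V$ is at $\|\cdot\|_1$-distance $1$ from $x$. By (a), $V\setminus\{x\}$ has at least $4j+1$ points. By Fact~\ref{fact}, $2j+1$ of them are separated, and we add $x$ to these.

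Suppose instead that $x'\in V$ is at $\|\cdot\|_1$-distance $1$ from $x$. By (c), $x'$ is also a minimiser. Hence $|V|\ge|N(x)\cup N(x')|+|N(y)|\ge4j+3$, and Fact~\ref{fact} gives $2j+2$ separated points.
\end{proof}

\begin{lemma}\label{lem:light}
If a finite $V\subset\Z^d$ is not heavy, then $\beta(V)=S(V)$.
\end{lemma}

\begin{proof}
If $k=0$, then $|V|\le1$ and the claim is clear. Let $k\ge1$. If $V$ does not contain $m$ separated points, then $S(V)=0$, and $\beta(V)=0$ by Lemma~\ref{lem:sep}. So we may assume that $V$ is equilateral. If $V$ is a cross, then $\cK(V)$ is the boundary of a $(k+1)$-dimensional cross-polytope, and $\beta(V)=S(V)=1$.

If $V$ is not a cross, then $S(V)=0$, and it suffices to show that $\cK(V)$ is a cone. This is clear if all pairs in $V$ are adjacent. Otherwise, after a translation, $V$ contains a pair $\pm e_i$. Every other $x\in V$ satisfies $\|x-e_i\|_1=\|x+e_i\|_1=2$, which forces $x_i=0$ and $\|x\|_1=1$. Thus $V\subset\{\pm e_1,\dots,\pm e_d\}$. As $V$ is not a cross, some $x\in V$ has $-x\notin V$, and this $x$ is adjacent to all other points of $V$.
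\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Let $t\in V$. The numbers of faces and of crosses containing $t$ are bounded in terms of $d$. Adding these faces one at a time shows that
\[
\Delta:=R(V)-R(V\setminus\{t\})
\]
satisfies $|\Delta|\le\kappa$ for some $\kappa=\kappa(d)$. We must show that $|\Delta|\le\kappa[L(V)-L(V\setminus\{t\})]$. So it suffices to find, when $\Delta\ne0$, a set $A\in\cL$ with $t\in A\subset V$.

Let $W$ be the component of $t$ in $V$. Both $\beta$ and $S$ are additive over components, so $\Delta=R(W)-R(W\setminus\{t\})$. If $W$ is not heavy, then neither is $W\setminus\{t\}$, and $\Delta=0$ by Lemma~\ref{lem:light}. If $W$ is heavy and $|W|\le2m$, take $A=W$. If $|W|>2m$, grow a connected set $A\subset W$ from $t$ until it has $2m$ points. It is heavy by Fact~\ref{fact}.
\end{proof}

\section{Moments of the Betti Approximators}\label{sec:gauss}

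Put $s=1+(m-1)\rho_2$ and $v=s/m=1/(2a_k)$. Then $v$ is the variance of the average of $X$ over a cross. By $A_1$ if $k=0$, and by $A_3$ if $k\ge1$,
\[
\rho_1<v\le1.
\]
The first step below is Savage's tail computation \cite{Sav} in its simplest case. The second bounds a minimum by a convex combination, as is standard for Gaussian minima; see, e.g., \cite{AMS}.

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
\emph{Crosses.} On a cross, $X$ has covariance matrix $\Sigma=(1-\rho_2)\mathrm{Id}+\rho_2\one\one^\top$. It is positive definite, with $\Sigma\one=s\one$ and $\det\Sigma=s(1-\rho_2)^{m-1}$. Substituting $u\one+z$ in the density gives
\begin{equation}\label{eq:orthant}
p=\frac{e^{-a_ku^2}}{\sqrt{(2\pi)^ms(1-\rho_2)^{m-1}}}\int_{[0,\infty)^m}e^{-(u/s)\sum_iz_i}\,e^{-z^\top\Sigma^{-1}z/2}\,dz.
\end{equation}
The last exponential lies between $1-C|z|^2$ and $1$, so the integral is $(s/u)^m[1+O(u^{-2})]$. This is \eqref{eq:p}.

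\emph{Heavy sets.} Let $B$ be heavy. Choose a separated $A\subset B$ with $m$ points, and let $Y=\frac1m\sum_{t\in A}X_t$. By $A_2$, $\Var[Y]\le v$. If $B=A$, then two of its points are at $\|\cdot\|_1$-distance at least $3$. In this case $k\ge1$, and $Z=Y$ satisfies
\[
\Var[Z]\le v-2(\rho_2-\rho_3)/m^2.
\]
Otherwise, choose $t\in B\setminus A$ and let $Z=(1-\varepsilon)Y+\varepsilon X_t$, where $\varepsilon=(v-\rho_1)/2$. Since $\Cov[Y,X_t]\le\rho_1$,
\[
\Var[Z]\le(1-\varepsilon)^2v+2\varepsilon(1-\varepsilon)\rho_1+\varepsilon^2\le v-2\varepsilon(v-\rho_1)+2\varepsilon^2=v-2\varepsilon^2.
\]
In both cases $Z$ is a convex combination of values of $X$ on $B$, and $\Var[Z]\le v'$ for some $v'\in(0,v)$ not depending on $B$. Therefore $\E I_B\le\Pr\{Z\ge u\}\le e^{-u^2/(2v')}$. As $1/(2v')>a_k$, \eqref{eq:heavy} follows from \eqref{eq:p}.

\emph{Means.} The box $\Gamma_n$ contains between $\theta(2n-1)^d$ and $\theta(2n+1)^d$ crosses, and $O(n^d)$ members of $\cL$. This gives the estimates for $\mu$ and $\E L$.
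\end{proof}

For the covariances we treat strongly and weakly correlated pairs separately, in the tradition of Berman \cite{Ber}. One cut, at correlation $u^{-2}$, serves for both families and both decay conditions.

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
\emph{Non-degeneracy.} For each $A\in\cF$, the vector $X_A=(X_t)_{t\in A}$ has a positive definite covariance matrix. We have seen this for crosses. Under $A_5$ it holds for every finite $A$. Indeed, $X$ then has a continuous spectral density $g\ge0$, which is positive on some open set. A non-zero trigonometric polynomial cannot vanish on an open set, so for $\alpha\ne0$,
\[
\Var\Big[\sum_{t\in A}\alpha_tX_t\Big]=\int_{[-\pi,\pi]^d}\Big|\sum_{t\in A}\alpha_te^{it\cdot\xi}\Big|^2g(\xi)\,d\xi>0.
\]

\emph{One pair.} Let $A,B\in\cF$ be distinct, and put $r=\max\{\rho_{\|x-y\|_1}:x\in A,\ y\in B\}$. We claim that
\begin{equation}\label{eq:pair}
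\Cov[I_A,I_B]\le
\begin{cases}
Ce^{-cu^2}p&\text{always},\\
Cru^2p^2&\text{if }r\le u^{-2}.
\end{cases}
\end{equation}
The first bound follows from \eqref{eq:heavy}, since $A\cup B$ is heavy.

For the second, let $\Sigma$ be the covariance matrix of $(X_A,X_B)$, and let $\Sigma_0$ be $\Sigma$ with its two off-diagonal blocks set to zero. Then $\Sigma_0$ belongs to a fixed finite set of positive definite matrices, and the entries of $\Sigma-\Sigma_0$ lie in $[0,r]$. Inversion and $\log\det$ are Lipschitz near each such $\Sigma_0$. So, for large $u$, the centred Gaussian densities $f$ and $f_0$ with covariances $\Sigma$ and $\Sigma_0$ exist and satisfy
\begin{equation}\label{eq:dens}
\left|\log\frac{f(z)}{f_0(z)}\right|\le Cr(1+|z|^2),\qquad f(z)\le Ce^{-c|z|^2}.
\end{equation}
Let $Q$ be the orthant in which all coordinates are at least $u$. Since $f-f_0\le f\log(f/f_0)$,
\[
\Cov[I_A,I_B]=\int_Q(f-f_0)\,dz\le Cr\int_Q(1+|z|^2)f(z)\,dz.
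\]
By \eqref{eq:dens}, we can fix a constant $M$ such that the region $|z|>Mu$ contributes at most $e^{-3a_ku^2}\le p^2$ to the last integral. On $|z|\le Mu$, \eqref{eq:dens} and $r\le u^{-2}$ give $f\le Cf_0$. That region therefore contributes at most
\[
Cu^2\int_Qf_0\,dz=Cu^2\,\E I_A\,\E I_B\le Cu^2p^2,
\]
by Lemma~\ref{lem:mean}. This proves \eqref{eq:pair}.

\emph{Summation.} For each pair $A,B\subset\Gamma_n$, choose $x\in A$ and $y\in B$ attaining $r$. A lattice point lies in $O(1)$ members of $\cF$, so each value of $x-y$ arises from $O(n^d)$ pairs. Also, $\|x-y\|_1\le2dn$, and $O(q^{d-1})$ lattice points have $\|\cdot\|_1$-norm $q\ge1$. Writing $D=|\{t\in\Z^d:\rho_{\|t\|_1}>u^{-2}\}|$, we obtain from \eqref{eq:pair} that
\[
T(\cF)\le Cn^dp\,\Big(De^{-cu^2}+u^2p\sum_{q=1}^{2dn}q^{d-1}\rho_q\Big).
\]
Since $n^dp=O(\lambda_n)$, it remains to check that $D=e^{o(u^2)}$. Under $A_5$, $D\le u^2\sum_t\rho_{\|t\|_1}=O(u^2)$. Under $A_4$, fix any $\eta>0$. Outside a fixed finite set, $\rho_{\|t\|_1}\le\eta/\log\|t\|_1$, and such a $t$ is counted in $D$ only if $\|t\|_1<e^{\eta u^2}$. Hence $D=O(e^{d\eta u^2})$ for every $\eta>0$, as required.
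\end{proof}

\section{Discussion}\label{sec:disc}

The two halves of \eqref{eq:key} explain why the restriction on the CLT disappears. The first half transfers the CLT from $S$ to $\beta$ when $\E L=o(\sqrt{\lambda_n})$. An argument of this kind is used in \cite{TK}, and its range depends on the precise exponents of the error terms. The second half needs only $\Var[L]=o(\lambda_n)$, which holds however slowly $u_n$ grows.

The assumptions $\rho_3<\rho_2$ and $A_3$ entered only in \eqref{eq:heavy}, where they make heavy sets exponentially rarer than crosses. Proposition~\ref{prop:dom} does not involve the field, so \eqref{eq:key} holds for any random subset of $\Gamma_n$ whose site indicators are associated. We have not addressed the behaviour of the Betti numbers when $A_3$ fails or when some covariances are negative.

\end{document}
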